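\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{\textbf{Remark}}

\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\UHP}{\operatorname{UHP}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Sharp spectral bounds for mixed problems\\ of self-adjoint elliptic systems in an angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The singular exponents of a self-adjoint strongly elliptic system of arbitrary order are studied in a plane angle. One side carries Dirichlet conditions, and the other carries Neumann or partial Dirichlet conditions. For second-order systems, and for reentrant angles in every order, each exponent $\lambda$ off the imaginary axis satisfies $|\Re\lambda|\ge\delta/2$, where $\delta$ is the first Dirichlet exponent of the same operator in the same angle. This bound is optimal for every operator and every angle. The universal bounds $\frac12$ and $\frac14$, obtained by Tsopanopoulos for second-order systems with real symmetric coefficient matrices, are extended to all orders and to complex coefficients. The purely imaginary exponents are counted exactly, as are the exponents with $0<\Re\lambda\le\frac12$ of second-order systems in reentrant angles. The method also gives bounds for wedges made of two arbitrary anisotropic materials.
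\end{abstract}

\section{Introduction}
Near a corner of a plane domain, a solution of an elliptic system of order $2m$ has an expansion whose terms, up to logarithms, have the form
\[
u=r^{m-1+\lambda}v(\varphi).
\]
The exponents $\lambda$ are the eigenvalues of an operator pencil. Their smallest positive real part measures how much smoother than $H^m$ a weak solution is. The same pencil governs the edges of three-dimensional domains \cite{Dauge,KMR,MR}. The strongest singularities typically occur where the boundary condition changes, so bounds on $\Re\lambda$ for mixed problems are of particular interest.\medskip

For the Dirichlet problem of a self-adjoint strongly elliptic system in an angle of opening $\alpha$, the bounds $|\Re\lambda|\ge1$ for $\alpha\le\pi$ and $|\Re\lambda|>\frac12$ for $\alpha<2\pi$ are classical, see \cite{Kozlov} and \cite[Ch.~7, 8]{KMR}. For the Lam\'e system and the biharmonic equation, mixed problems can be treated through explicit transcendental equations \cite{Nicaise,BR}. For cracks, i.e., $\alpha=2\pi$, Costabel and Dauge \cite{CD} proved that the mixed exponents of strongly coercive systems have real part in $\frac14+\frac12\ZZ$; see also \cite{DN} for anisotropic elasticity. For second-order problems with convex energy and $\alpha\le\pi$, regularity corresponding to the bound $\frac12$ can be obtained by difference quotients \cite{Savare,Knees}.

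The closest work, and to our knowledge the best result for general systems and general angles, is due to Tsopanopoulos \cite[Theorem 7.2]{T}. It concerns second-order systems whose coefficient matrices are each real and symmetric. Off the imaginary axis, it gives $|\Re\lambda|>\frac12$ for $\alpha<\pi$ and $|\Re\lambda|>\frac14$ for $\alpha<2\pi$. Imaginary exponents are excluded under a condition called contractive Neumann well-posedness. The symmetry assumption restricts the conormal derivative. For example, the traction of isotropic elasticity has the required form only if the two Lam\'e constants agree.\medskip

The constants $\frac12$ and $\frac14$ cannot be increased uniformly over all systems. Our main result, Theorem \ref{main}, replaces them by the optimal constant for each individual operator, and it holds for a larger class of problems. We allow any order $2m$, complex coefficients, any conormal derivative that comes from a Hermitian form, and partial Dirichlet conditions such as sliding or simple support. For all these problems we prove
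\begin{equation}\label{intro}
\Re\lambda=0\qquad\text{or}\qquad|\Re\lambda|\ge\tfrac12\delta_\alpha .
\end{equation}
If $m=1$ or $\alpha>\pi$, then $\delta_\alpha$ is the first Dirichlet exponent. In the remaining case $\delta_\alpha=1$. For every operator and every angle, equality in \eqref{intro} is attained by a suitable conormal derivative (Theorem \ref{optimal}). The number of imaginary exponents equals the Morse index of the energy in a half-plane. For second-order systems in reentrant angles, we also find the number of exponents with $0<\Re\lambda\le\frac12$ and the smallest strip that contains them.

For instance, every anisotropic elastic material has exactly two such exponents at a reentrant clamped--free corner, and exactly three at a reentrant clamped--free edge. Every anisotropic Kirchhoff plate satisfies $|\Re\lambda|>\frac14$ at clamped--free and clamped--simply supported corners with $\alpha<2\pi$.

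Theorem \ref{two} gives the bounds $\frac12$ and $\frac14$ for a wedge of two materials whose outer sides are both clamped or both free. Bounds of this type are known for scalar equations \cite{CDN,Petzoldt,MERS}, and for systems under a quasi-monotonicity condition \cite{Knees}. Here no relation between the two materials is needed.\medskip

Several tools are taken from earlier work. The first-order system in Section \ref{sec:without} is Stroh's formalism, written for order $2m$, together with the integral formulas of Barnett and Lothe (see \cite{Ting}). The use of powers of a matrix with positive imaginary part follows \cite{T}. The doubled exponent $2\Re\lambda$ already appears in the proof of \cite[Theorem 6.6]{T}, and that proof could be adapted to give the constants $\frac12$ and $\frac14$ for all real self-adjoint second-order systems. The step taken here is an exact identity (Lemma \ref{doubling}), which expresses the boundary work of a solution with exponent $\lambda$ through the Dirichlet characteristic matrix at $2\Re\lambda$. For the Laplacian, it corresponds to the Rellich identity with a holomorphic power as vector field, which was used for mixed problems in \cite{LCB}. Vertices of three-dimensional domains are not treated.

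\subsection*{Structure of the paper}
Section \ref{sec:model} introduces the model problem. Section \ref{sec:without} describes its solutions in terms of a matrix $V$ with $\Im V\ge0$, which depends only on the operator, and a Hermitian matrix $B$, which encodes the conormal derivative. In Section \ref{sec:with}, the boundary conditions are reduced to a matrix $M_{\lambda,\alpha}$, which is studied in Section \ref{sec:matrix}. The main results are stated and proved in Section \ref{sec:results}. Section \ref{sec:comments} treats optimality and the Neumann problem. Appendix \ref{app} compares our ellipticity conditions with those of \cite{T} and of elasticity.

\section{Notation and prerequisites}
We write $(r,\varphi)$ for polar coordinates, $\partial_j=\partial/\partial x_j$, and $\UHP$ for the open upper half-plane of $\CC$. The scalar product $\langle\cdot,\cdot\rangle$ is antilinear in the first argument. Scalars are identified with multiples of the identity matrix. For a square matrix $X$, $\sigma(X)$ is the spectrum and
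\[
\Im X:=\tfrac1{2i}(X-X^*)
\]
is the Hermitian imaginary part, so that $\Im\langle h,Xh\rangle=\langle h,(\Im X)h\rangle$. A Hermitian matrix is \emph{definite} if it is positive definite or negative definite. If $\Im X$ is definite, then $X$ is invertible. The \emph{compression} of $X$ to a subspace is its restriction followed by the orthogonal projection onto that subspace. Functions of matrices are defined by the holomorphic functional calculus. Zeros and eigenvalues are always counted with algebraic multiplicity.

\section{The model problem}\label{sec:model}
Fix $m,\ell\in\mathbb N$ and put $n=m\ell$. Vectors in $\CC^n$ are written $p=(p_0,\dots,p_{m-1})$ with $p_k\in\CC^\ell$. For $0<\alpha\le2\pi$, let $\mathcal K_\alpha=\{r>0,\ 0\le\varphi\le\alpha\}$. Its sides are $\Gamma^-=\{\varphi=0\}$ and $\Gamma^+=\{\varphi=\alpha\}$, regarded as distinct also for $\alpha=2\pi$.

Let $A=(A_{jk})_{j,k=0}^m$ with $A_{jk}\in\Mat_\ell(\CC)$ and $A_{jk}^*=A_{kj}$. Write $\partial^{(j)}=\partial_1^{m-j}\partial_2^j$ and define, for $\CC^\ell$-valued functions,
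\[
\tau_j(u)=\sum_{k=0}^mA_{jk}\partial^{(k)}u,\qquad
\mathfrak a(u',u)=\sum_{j=0}^m\langle\partial^{(j)}u',\tau_j(u)\rangle,\qquad
L_Au=\sum_{j=0}^m\partial^{(j)}\tau_j(u).
\]
The Neumann operators on $\{x_2=0\}$ are
\[
N_ku=\sum_{j=k+1}^m\partial_1^{m-j}\partial_2^{j-k-1}\tau_j(u),\qquad 0\le k<m .
\]
They arise from integration by parts: for $u'$ with compact support,
\begin{equation}\label{green}
\int_{x_2>0}\mathfrak a(u',u)=(-1)^m\int_{x_2>0}\langle u',L_Au\rangle+\sum_{k=0}^{m-1}(-1)^{m-k}\int_{x_2=0}\langle\partial_2^ku',N_ku\rangle .
\end{equation}
Fix subspaces $Y_k\subset\CC^\ell$, and set $Y=Y_0\times\dots\times Y_{m-1}\subset\CC^n$ and $d=\dim Y$. The \emph{model problem} is to find $u=r^{m-1+\lambda}v(\varphi)\neq0$ such that, for $0\le k<m$,
\begin{equation}\label{model}
L_Au=0\ \text{ on }\mathcal K_\alpha,\qquad
\partial_\varphi^ku=0\ \text{ on }\Gamma^+,\qquad
\partial_2^ku\in Y_k,\ \ N_ku\in Y_k^\perp\ \text{ on }\Gamma^- .
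\end{equation}
The choice $Y=\{0\}$ is the Dirichlet problem, and $Y=\CC^n$ is the Dirichlet--Neumann problem. The setting of \cite[Theorem 7.2]{T} is $m=1$ and $Y=\CC^\ell$, with every $A_{jk}$ real and symmetric. The indices there run over $1,2$ instead of $0,1$.

\subsection{Ellipticity}
Throughout, $A$ is an \emph{elliptic tuple}. This means that $A_{jk}^*=A_{kj}$ and
\[
L_A(\xi_1,\xi_2):=\sum_{j,k=0}^mA_{jk}\,\xi_1^{2m-j-k}\xi_2^{j+k}>0\qquad\text{for }(\xi_1,\xi_2)\in\RR^2\setminus\{0\}.
\]
In particular $A_{mm}>0$. The block matrix $A$ itself need not be positive semi-definite.

\begin{definition}\label{index}
For $\xi\in\{1,-1\}$, consider the solutions $u=e^{i\xi x_1}f(x_2)$ of $L_Au=0$ that decay as $x_2\to+\infty$ and satisfy $f^{(k)}(0)\in Y_k$ for $0\le k<m$. On each of these two spaces, the energy $\int_0^\infty\mathfrak a(u,u)\,dx_2$ is a Hermitian form. The \emph{index} $\nu$ of $(A,Y)$ is the total number of negative eigenvalues of the two forms. We call $(A,Y)$ \emph{nondegenerate} if both forms are nondegenerate, and \emph{coercive} if both are positive definite.
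\end{definition}

By \eqref{green}, nondegeneracy is the complementing condition on $\Gamma^-$. Elastic bodies and plates are coercive for every $Y$ (Appendix \ref{app}).

\subsection{The operator pencil}
For $u=r^{m-1+\lambda}v$, the equation $L_Au=0$ is a system of ordinary differential equations of order $2m$ for $v$. It depends polynomially on $\lambda$, and its leading coefficient $L_A(-\sin\varphi,\cos\varphi)$ is invertible. Hence its solutions form a space of dimension $2n$.

The boundary conditions in \eqref{model} consist of $2n$ linear functionals. Applying them to a basis of solutions that is locally holomorphic in $\lambda$ gives a square matrix. The zeros of its determinant are the \emph{eigenvalues} of the pencil, and the order of a zero is its algebraic multiplicity. We denote the set of eigenvalues by $\Lambda_\alpha$.

\subsection{The case $\lambda=0$}
\begin{lemma}\label{zero}
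For all $A$, $Y$ and $\alpha$, we have $0\notin\Lambda_\alpha$.
\end{lemma}
\begin{proof}
Let $u=r^{m-1}v$ satisfy \eqref{model}. Choose a smooth function $\varrho>0$ on $\mathcal K_\alpha$ that is homogeneous of degree one and equals $x_1$ near $\Gamma^-$. Let $\psi$ be smooth, with $\psi=1$ on $(0,1]$ and $\psi=0$ on $[2,\infty)$. For $t>2$ put $\chi=\psi(\varrho/t)-\psi(\varrho)$. Then $\partial_2^k(\chi u)\in Y_k$ on $\Gamma^-$, and $\chi u$ has zero Dirichlet data on $\Gamma^+$. Integration by parts gives
\[
0=\int_{\mathcal K_\alpha}\mathfrak a(\chi u,u)=C+\log(t/2)\int_0^\alpha\mathfrak a(u,u)\big|_{r=1}\,d\varphi .
\]
Here $C$ is the contribution of $\{1<\varrho<2\}$ and $\{t<\varrho<2t\}$. By scaling it does not depend on $t$, so the last integral vanishes.

The derivatives of $u$ of order $m-1$ do not depend on $r$. Thus $\cos\varphi\,\partial^{(k)}u+\sin\varphi\,\partial^{(k+1)}u=0$ for $k<m$, which gives $\partial^{(k)}u=(-\sin\varphi)^{m-k}(\cos\varphi)^k\eta$ for a vector function $\eta$. Then $\mathfrak a(u,u)=\langle\eta,L_A(-\sin\varphi,\cos\varphi)\eta\rangle$, and ellipticity forces $\eta=0$. So $u$ is a polynomial of degree less than $m$ with zero Dirichlet data on $\Gamma^+$, and $u=0$.
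\end{proof}

\section{Analysis of the model problem without boundary conditions}\label{sec:without}
\subsection{Algebraic properties of the Stroh matrix}
On $\CC^{2n}$, with elements $c=(p,q)$, we use the indefinite Hermitian form
\[
[c',c]=\langle p',q\rangle+\langle q',p\rangle .
\]
Given $c$, define $p_m$ by $\sum_{k=0}^mA_{mk}p_k=q_{m-1}$. Put $t_j=\sum_{k=0}^mA_{jk}p_k$ and $q_{-1}=0$. The \emph{Stroh matrix} $F\in\Mat_{2n}(\CC)$ is defined by
\[
Fc=\big((p_{k+1})_{k=0}^{m-1},\ (q_{k-1}-t_k)_{k=0}^{m-1}\big).
\]
Since $q_{m-1}=t_m$, we have
\begin{equation}\label{Fform}
[c',Fc]=\sum_{k=0}^{m-1}\big(\langle q'_k,p_{k+1}\rangle+\langle p'_{k+1},q_k\rangle\big)-\sum_{j,k=0}^m\langle p'_j,A_{jk}p_k\rangle=[Fc',c].
\end{equation}
We also introduce
\[
R(\beta)=\big(\beta^{j+k}L_A(1,\beta)^{-1}\big)_{j,k=0}^{m-1},\qquad H=\frac1\pi\int_\RR R(\beta)\,d\beta .
\]
The integral converges because $R(\beta)=O(|\beta|^{-2})$. For real $\beta$ and $h\in\CC^n$ we have $\langle h,R(\beta)h\rangle=\langle h(\beta),L_A(1,\beta)^{-1}h(\beta)\rangle$, where $h(\beta)=\sum_j\beta^jh_j$. Hence $H>0$.

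\begin{theorem}\label{normal}
There are $V,B\in\Mat_n(\CC)$ with $\sigma(V)\subset\UHP$ and $B=B^*$ such that the following holds in the coordinates $(a,b)$ on $\CC^{2n}$ defined by
\begin{equation}\label{ab}
H^{-1/2}p=a+b,\qquad H^{1/2}q=i\big(B(a+b)+a-b\big).
\end{equation}
\begin{enumerate}[label=\roman*)]
\item $F$ acts by $(a,b)\mapsto(Va,V^*b)$, and $[c',c]=2i(\langle b',a\rangle-\langle a',b\rangle)$.
\item $\Im V$ is positive semi-definite of rank $\ell$. In particular, $\Im V>0$ if and only if $m=1$.
\item $H$ and $V$ depend only on the operator $L_A$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose $(\beta-F)c=(0,h)$. Then $p_k=\beta^kp_0$ for $k\le m$, and
\[
\beta q_j-q_{j-1}+t_j=h_j\quad(j<m),\qquad -q_{m-1}+t_m=0 .
\]
Multiplying these equations by $\beta^j$ and $\beta^m$, respectively, and adding them gives $L_A(1,\beta)p_0=h(\beta)$. For real $\beta$ and $h=0$, all $p_k$ and $t_k$ therefore vanish, and then $q=0$ by descending induction. So $F$ has no real eigenvalue. The same computation shows that the upper right block of $(\beta-F)^{-1}$ is $R(\beta)$.

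Let $\Pi_\pm$ be the spectral projections of $F$ for $\pm\UHP$, with ranges $X_\pm$. Deforming the contours to the real line shows that the upper right block of $\Pi_\pm$ is $\pm H/(2i)$. Thus $c\mapsto p$ maps each of $X_\pm$ onto $\CC^n$. As the dimensions add up to $2n$, we get $X_\pm=\{(p,iB_\pm p):p\in\CC^n\}$ for some matrices $B_\pm$.

By \eqref{Fform}, $[\Pi_+c',c]=[c',\Pi_-c]$. So the form vanishes on $X_+$ and on $X_-$, which means that $B_\pm$ are Hermitian. The second component of $(0,h)=\Pi_+(0,h)+\Pi_-(0,h)$ reads $h=\frac12(B_+-B_-)Hh$. Hence $H^{1/2}B_\pm H^{1/2}=B\pm1$ for a Hermitian matrix $B$.

With this $B$ in \eqref{ab}, we have $X_+=\{b=0\}$ and $X_-=\{a=0\}$. The formula for $[c',c]$ follows by substitution. The matrix $F$ acts by $(a,b)\mapsto(Va,V'b)$ with $\sigma(V)\subset\UHP$, and \eqref{Fform} gives $V'=V^*$. This proves i).

The vector $(0,h)$ has coordinates $a=-b=H^{1/2}h/(2i)$. Therefore
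\begin{equation}\label{RV}
H^{-1/2}R(\beta)H^{-1/2}=\tfrac1{2i}\big((\beta-V)^{-1}-(\beta-V^*)^{-1}\big).
\end{equation}
Multiplying by $\beta^2$ and letting $\beta\to\infty$ gives $H^{1/2}(\Im V)H^{1/2}=\operatorname{diag}(0,\dots,0,A_{mm}^{-1})$, which proves ii). Finally, $R$ and $H$ depend only on $L_A$, and $(\beta-V)^{-1}/(2i)$ is the sum of the principal parts of \eqref{RV} in $\UHP$. This proves iii).
\end{proof}

\subsection{Solutions of the system}
Suppose that $w=(U,\Phi)$ satisfies $\partial_2w=F\partial_1w$ and that $U_k=\partial_1^{m-1-k}\partial_2^ku$ for a function $u$. The definition of $F$, applied to $c=\partial_1w$, gives $\tau_j(u)=\partial_1\Phi_{j-1}-\partial_2\Phi_j$ for $0\le j\le m$, where $\Phi_{-1}=\Phi_m=0$. Inserting this into the definitions yields
\begin{equation}\label{stress}
L_Au=0,\qquad N_ku=\partial_1^{m-k}\Phi_k,\qquad
\mathfrak a(u,u)=\langle\partial_2U,\partial_1\Phi\rangle-\langle\partial_1U,\partial_2\Phi\rangle .
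\end{equation}

For $\beta\notin\RR$, let $g_\varphi(\beta)$ be the logarithm of $\cos\varphi+\beta\sin\varphi$ that is continuous in $\varphi\in[0,2\pi]$ and vanishes at $\varphi=0$. It is holomorphic in $\beta$, and $g_\varphi(\overline\beta)=\overline{g_\varphi(\beta)}$. For $\beta\in\UHP$, its imaginary part increases strictly with $\varphi$, and $g_\pi=i\pi$, $g_{2\pi}=2\pi i$. We define
\[
(x_1+x_2F)^\lambda=r^\lambda e^{\lambda g_\varphi(F)},\qquad G=g_\alpha(V),\qquad I_m=\{k\in\ZZ:|k|<m\}.
\]

\begin{proposition}\label{solutions}
Let $\lambda\notin I_m$. For $c=(p,q)\in\CC^{2n}$, let $u$ be the first $\CC^\ell$-component of
\[
\frac{(x_1+x_2F)^{\lambda+m-1}c}{(\lambda+1)\cdots(\lambda+m-1)} .
\]
Then $c\mapsto u$ is an isomorphism onto the space of solutions $r^{m-1+\lambda}v$ of $L_Au=0$. At the point $r=1$ of $\Gamma^-$, the values $\partial_2^ku$ and $N_ku$ are nonzero scalar multiples of $p_k$ and $q_k$, respectively. On $\Gamma^+$,
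\begin{equation}\label{Uplus}
U=r^\lambda H^{1/2}\big(e^{\lambda G}a+e^{\lambda G^*}b\big),
\end{equation}
and the Dirichlet data of $u$ vanish there if and only if $U$ does.
\end{proposition}
\begin{proof}
For $k<m$, the first component of $F^kc$ is $p_k$. Hence $u$ and $w=(x_1+x_2F)^\lambda c$ are related as above, and \eqref{stress} holds. At $(x_1,x_2)=(1,0)$ we obtain
\[
\partial_2^ku=\frac{p_k}{(\lambda+1)\cdots(\lambda+m-1-k)},\qquad N_ku=\lambda(\lambda-1)\cdots(\lambda-m+k+1)\,q_k,
\]
where empty products equal $1$. So $c\mapsto u$ is injective, and it is onto by dimension. Formula \eqref{Uplus} follows from Theorem \ref{normal} and $g_\alpha(V^*)=G^*$.

Vanishing Dirichlet data means that all derivatives of order less than $m$ vanish on $\Gamma^+$, so it implies $U=0$ there. Conversely, the derivatives of order $j\le m-2$ are homogeneous of degree $\lambda+m-1-j\neq0$. By Euler's identity they vanish on $\Gamma^+$ if those of order $j+1$ do.
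\end{proof}

\section{Analysis of the model problem with boundary conditions}\label{sec:with}
\subsection{Dirichlet and mixed boundary conditions}
Put $\widetilde Y=H^{-1/2}Y$, and let $B_Y$ be the compression of $B$ to $\widetilde Y$. On $\CC^n=\widetilde Y\oplus\widetilde Y^\perp$ define
\begin{equation}\label{M}
C_\pm=(1\pm B_Y)\oplus(\mp1),\qquad M_{\lambda,\alpha}=e^{\lambda G}C_-+e^{\lambda G^*}C_+ .
\end{equation}
The matrices $C_\pm$ are Hermitian, commute, and have no common null vector.

\begin{proposition}\label{char}
In $\CC\setminus I_m$, the eigenvalues of \eqref{model} are the zeros of $\det M_{\lambda,\alpha}$, with the same multiplicities.
\end{proposition}
\begin{proof}
By Proposition \ref{solutions}, the conditions on $\Gamma^-$ mean $p\in Y$ and $q\in Y^\perp$. By \eqref{ab}, this says that $a+b=y$ and $a-b=-B_Yy+z$ for some $y\in\widetilde Y$, $z\in\widetilde Y^\perp$. Equivalently, $(a,b)=(C_-x,C_+x)$ with $x=(y+z)/2\in\CC^n$.

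Extend a basis of this $n$-dimensional space to a basis of $\CC^{2n}$. The matrix of the boundary functionals is then block triangular. The diagonal block belonging to $\Gamma^-$ is invertible. By \eqref{Uplus}, the one belonging to $\Gamma^+$ equals $M_{\lambda,\alpha}$ up to invertible holomorphic factors.
\end{proof}

\begin{lemma}\label{energy}
\begin{enumerate}[label=\roman*)]
\item The index $\nu$ is the number of eigenvalues of $B_Y$ outside $[-1,1]$. The pair $(A,Y)$ is nondegenerate if and only if $\pm1\notin\sigma(B_Y)$, and coercive if and only if $\sigma(B_Y)\subset(-1,1)$.
\item As $A$ ranges over the elliptic tuples with a given operator $L_A$, the matrix $B$ ranges over all Hermitian matrices.
\end{enumerate}
\end{lemma}
\begin{proof}
i) For $\xi=\pm1$, let $w=e^{i\xi(x_1+x_2F)}c$, and let $u$ be the first component of $(i\xi)^{1-m}w$. As in Proposition \ref{solutions}, this parametrizes all solutions $e^{i\xi x_1}f(x_2)$. Such a solution decays exactly if $b=0$ (for $\xi=1$) or $a=0$ (for $\xi=-1$). The conditions $f^{(k)}(0)\in Y_k$ mean $p\in Y$. By \eqref{stress}, $\mathfrak a(u,u)=i\xi\,\partial_2\langle U,\Phi\rangle$. With $y=H^{-1/2}p$, we obtain from \eqref{ab}
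\begin{equation}\label{halfenergy}
\int_0^\infty\mathfrak a(u,u)\,dx_2=-i\xi\langle p,q\rangle=\langle y,(1+\xi B)y\rangle .
\end{equation}
This proves i).

ii) Given $\Theta=\Theta^*\in\Mat_n(\CC)$, add $i\langle\partial_2U,\Theta\partial_1U\rangle-i\langle\partial_1U,\Theta\partial_2U\rangle$ to $\mathfrak a(u,u)$. This is a Hermitian form in the derivatives of order $m$. It vanishes if $\partial_1U$ and $\partial_2U$ are real multiples of one vector, so $L_A$ is unchanged. For the solutions in i), the added term is $-\xi\,\partial_2\langle U,\Theta U\rangle$. By \eqref{halfenergy}, $B$ is replaced by $B+H^{1/2}\Theta H^{1/2}$.
\end{proof}

\subsection{Neumann boundary conditions}\label{sec:neu}
In this subsection $m=1$ and $(A,\CC^\ell)$ is coercive. On the ray with angle $\varphi$, the conormal derivative is $-\sin\varphi\,\tau_0(u)+\cos\varphi\,\tau_1(u)=\partial_r\Phi$. For $\lambda\neq0$, the Neumann condition on this ray therefore means $\Phi=0$. Put
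\[
P=(1+B)(1-B)^{-1}>0,\qquad\widehat V=P^{1/2}VP^{-1/2},\qquad\widehat a=P^{1/2}a,\qquad\widehat b=-P^{-1/2}b .
\]

\begin{lemma}\label{dual}
In these coordinates, $F$ acts by $(\widehat a,\widehat b)\mapsto(\widehat V\widehat a,\widehat V^*\widehat b)$, the condition $q=0$ means $\widehat a+\widehat b=0$, and $[c',c]=-2i(\langle\widehat b',\widehat a\rangle-\langle\widehat a',\widehat b\rangle)$. Moreover, $\Im\widehat V\ge0$ if and only if the block matrix $A$ is positive semi-definite.
\end{lemma}
\begin{proof}
The first three claims follow from Theorem \ref{normal}, since $q=0$ means $Pa=b$. For $c=(p,0)$, they give $[c,Fc]=-4\langle\widehat a,(\Im\widehat V)\widehat a\rangle$. By \eqref{Fform}, the same number equals $-\langle p,(A_{00}-A_{01}A_{11}^{-1}A_{10})p\rangle$. So $\Im\widehat V$ is congruent to the Schur complement of $A_{11}>0$ in $A$.
\end{proof}

Thus a Neumann condition for $V$ is a Dirichlet condition for $\widehat V$, with the sign of the form $[\cdot,\cdot]$ reversed.

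\section{Investigation of the matrix $M_{\lambda,\alpha}$}\label{sec:matrix}
We call $V\in\Mat_n(\CC)$ \emph{admissible} if $\Im V\ge0$ and $\sigma(V)\subset\UHP$. In this section, $V$ is any admissible matrix and $G=g_\alpha(V)$. Further, $B_Y$ is any Hermitian operator on a subspace $\widetilde Y\subset\CC^n$, and $M_{\lambda,\alpha}$ is given by \eqref{M}. For real $s$ put
\[
Q(s)=\Im e^{sG}.
\]
In the Dirichlet case $\widetilde Y=\{0\}$, we have $M_{s,\alpha}=2iQ(s)$. Note that
\begin{equation}\label{odd}
Q(-s)=-e^{-sG}Q(s)e^{-sG^*},\qquad Q(1)=\sin\alpha\,\Im V .
\end{equation}

\subsection{Positivity}
For $\beta\in\RR$ let
\[
\rho(\beta)=\tfrac1{2i}\big((\beta-V)^{-1}-(\beta-V^*)^{-1}\big)=(\beta-V)^{-1}(\Im V)(\beta-V^*)^{-1}\ge0 .
\]
Let $f$ be holomorphic in $\UHP$, continuous up to $\RR$, and of growth $O(|\beta|^s)$ with $s<1$. Closing the contour in $\UHP$ gives $f(V)=\frac1\pi\int_\RR f\rho\,d\beta$. The case $f=1$ shows that, for $h\ne0$, the rational function $\langle h,\rho(\beta)h\rangle$ is not identically zero. It is therefore positive outside a finite set. Hence, for $\alpha\notin\{\pi,2\pi\}$ and $0\le s<1$,
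\[
J_\pm(s):=\frac1\pi\int_{\pm(\cos\alpha+\beta\sin\alpha)>0}|\cos\alpha+\beta\sin\alpha|^s\rho(\beta)\,d\beta>0 .
\]
Taking $f=e^{sg_\alpha}$, we obtain
\begin{equation}\label{poisson}
e^{sG}=\begin{cases}e^{i\pi s}J_-(s)+J_+(s)&\text{for }0<\alpha<\pi,\\ e^{i\pi s}J_-(s)+e^{2\pi is}J_+(s)&\text{for }\pi<\alpha<2\pi.\end{cases}
\end{equation}

\begin{lemma}\label{delta}
We have $\Im G>0$, and $\delta_\alpha:=\min\{s>0:\det Q(s)=0\}$ exists. For $0<|s|<\delta_\alpha$, the matrix $\operatorname{sgn}(s)Q(s)$ is positive definite. Moreover:
\begin{enumerate}[label=\roman*)]
\item If $0<\alpha<\pi$, then $\delta_\alpha\ge1$, with strict inequality if and only if $\Im V>0$.
\item If $\pi<\alpha<2\pi$, then $\frac12<\delta_\alpha<1$.
\item If $\alpha\in\{\pi,2\pi\}$, then $G=i\alpha$ and $\delta_\alpha=\pi/\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
The case iii) is immediate, so let $\alpha\notin\{\pi,2\pi\}$. By \eqref{poisson}, $Q(s)>0$ for $0<s<1$ if $\alpha<\pi$, and for $0<s\le\frac12$ if $\alpha>\pi$. Also $\Im G=\lim_{s\downarrow0}Q(s)/s\ge\pi J_-(0)>0$.

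Let $Gh=\gamma h$ with $\|h\|=1$. Then $\langle h,Q(s)h\rangle=\Im e^{s\gamma}$ vanishes at $s=\pi/\Im\gamma$. By continuity of eigenvalues, $\delta_\alpha$ exists, $\delta_\alpha\le\pi/\Im\gamma$, and $Q>0$ on $(0,\delta_\alpha)$. For $\alpha>\pi$ we have $\Im\gamma>\pi$, so $\delta_\alpha<1$. The remaining claims follow from \eqref{odd}.
\end{proof}

\subsection{Zeros off the imaginary axis}
The first lemma uses the argument of \cite[Theorem 6.5]{T}.

\begin{lemma}\label{dirline}
If $Q(\Re\lambda)$ is definite, then $e^{\lambda G}-e^{\lambda G^*}$ is invertible.
\end{lemma}
\begin{proof}
Write $\lambda=s+it$ and $E=e^{itG}$. Then $(e^{\lambda G}-e^{\lambda G^*})E^*=Ee^{sG}E^*-e^{sG^*}$. The imaginary part of this matrix is $EQ(s)E^*+Q(s)$, which is definite.
\end{proof}

\begin{lemma}[Doubling identity]\label{doubling}
Let $\lambda\in\CC$ and $(a,b)\ne0$ satisfy $e^{\lambda G}a+e^{\lambda G^*}b=0$. Then there is $h\neq0$ with
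\[
\Im\langle b,a\rangle=\langle h,Q(2\Re\lambda)h\rangle .
\]
\end{lemma}
\begin{proof}
Put $s=2\Re\lambda$ and $h_0=e^{\lambda G}a=-e^{\lambda G^*}b\ne0$. Then
\[
\langle b,a\rangle=-\langle e^{-\lambda G^*}h_0,e^{-\lambda G}h_0\rangle=-\langle h_0,e^{-sG}h_0\rangle .
\]
By \eqref{odd}, the claim holds with $h=e^{-sG^*}h_0$.
\end{proof}

\begin{theorem}\label{mixline}
If $Q(2\Re\lambda)$ is definite, then $M_{\lambda,\alpha}$ is invertible.
\end{theorem}
\begin{proof}
Suppose $M_{\lambda,\alpha}x=0$ with $x\neq0$. Lemma \ref{doubling} applies to $(a,b)=(C_-x,C_+x)$ and gives $\Im\langle b,a\rangle\ne0$. But $\langle b,a\rangle=\langle x,C_+C_-x\rangle$ is real, because $C_+C_-$ is Hermitian.
\end{proof}

\subsection{Zeros on the imaginary axis}
For real $t$, put $T_t=e^{-itG^*}e^{itG}>0$. Choose $\mu>0$ with $\Im G\ge\mu$. Then
\[
\partial_tT_t=-2e^{-itG^*}(\Im G)e^{itG}\le-2\mu T_t ,
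\]
and therefore
\begin{equation}\label{decay}
T_t\le e^{-2\mu t}\quad(t\ge0),\qquad T_t\ge e^{2\mu|t|}\quad(t\le0).
\end{equation}
A Cayley transform of $T_t$ was used in \cite[Theorem 6.6]{T} to decide whether imaginary zeros exist. Its monotonicity allows us to count them.

\begin{theorem}\label{imag}
The number of zeros of $\det M_{\lambda,\alpha}$ on $i\RR\setminus\{0\}$ equals the number of eigenvalues of $B_Y$ outside $[-1,1]$.
\end{theorem}
\begin{proof}
For $t\neq0$, let $K_t$ be the compression of $2(1-T_t)^{-1}-1$ to $\widetilde Y$. For $y\in\widetilde Y$ and $z\in\widetilde Y^\perp$,
\[
(1-T_t)^{-1}e^{-itG^*}M_{it,\alpha}(y+z)=\big(2(1-T_t)^{-1}-1\big)y+B_Yy-z .
\]
This map is block triangular. So $\det M_{it,\alpha}$ equals $\det(K_t+B_Y)$ up to a nonvanishing analytic factor.

Since $\partial_tT_t<0$, we have $\partial_tK_t<0$. Hence the eigenvalues of the Hermitian matrix $K_t+B_Y$, which can be labeled analytically in $t$, have negative derivatives. Each passage of an eigenvalue through $0$ thus contributes one to the count.

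Let $b_1\le\dots\le b_d$ be the eigenvalues of $B_Y$. By \eqref{decay} and $T_0=1$, the $j$-th ordered eigenvalue of $K_t+B_Y$ decreases from $+\infty$ to $b_j+1$ on $(0,\infty)$. On $(-\infty,0)$ it decreases from $b_j-1$ to $-\infty$. So it vanishes exactly once if $|b_j|>1$, and never otherwise.
\end{proof}

\subsection{Zeros in a strip}
Let $c_j^\pm$ be the eigenvalues of $C_\pm$ in a common eigenbasis. If $G=i\alpha$, then
\begin{equation}\label{product}
\det M_{\lambda,\alpha}=\prod_{j=1}^n\big(c_j^-e^{i\lambda\alpha}+c_j^+e^{-i\lambda\alpha}\big).
\end{equation}
If $c_j^+c_j^->0$, the $j$-th factor has one simple zero on each line $\Re\lambda=\frac{k\pi}{2\alpha}$ with $k$ odd, and no other zeros. If $c_j^+c_j^-<0$, the same holds with $k$ even. If $c_j^+c_j^-=0$, it has no zeros. The factors of the first type correspond to the eigenvalues of $B_Y$ in $(-1,1)$.

The general case is connected to \eqref{product} by $V_\theta=(1-\theta)V+i\theta$, $0\le\theta\le1$. These matrices are admissible, $\Im V_\theta>0$ for $\theta>0$, and $g_\alpha(V_1)=i\alpha$. Let $M^\theta_{\lambda,\alpha}$ be the matrix \eqref{M} for $V_\theta$, with $C_\pm$ kept fixed.

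\begin{lemma}\label{count}
Let $C_\pm$ be invertible and $s_1<s_2$. Suppose that $\det M^\theta_{\lambda,\alpha}\ne0$ for $\Re\lambda\in\{s_1,s_2\}$ and $0<\theta\le1$. Let $N$ be the number of zeros of \eqref{product} with $s_1<\Re\lambda<s_2$. Then $\det M_{\lambda,\alpha}$ has at most $N$ zeros in this open strip and at least $N$ in its closure.
\end{lemma}
\begin{proof}
For $\lambda=s+it$,
\[
e^{-\lambda G^*}M_{\lambda,\alpha}=C_++e^{-sG^*}T_te^{sG}C_-,\qquad
e^{-\lambda G}M_{\lambda,\alpha}=C_-+e^{-sG}T_t^{-1}e^{sG^*}C_+ .
\]
By compactness, \eqref{decay} holds for all $V_\theta$ with one $\mu>0$. So the zeros of $\det M^\theta_{\lambda,\alpha}$ in the closed strip lie in a bounded set independent of $\theta\in[0,1]$. By the argument principle, their number is $N$ for all $\theta\in(0,1]$. The claim follows from Hurwitz's theorem as $\theta\to0$.
\end{proof}

\section{Regularity results for the model problem}\label{sec:results}
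From now on, $V$ is the matrix of Theorem \ref{normal}. It is admissible, and the number $\delta_\alpha$ of Lemma \ref{delta} depends only on $L_A$ and $\alpha$. If $m\ge2$, then $\delta_\alpha=1$ for $\alpha\le\pi$, and $\delta_\alpha<1$ otherwise. In particular,
\begin{equation}\label{exceptional}
|\lambda|\ge\delta_\alpha\qquad\text{for all }\lambda\in I_m\setminus\{0\}.
\end{equation}

\subsection{Dirichlet boundary conditions}
The next theorem identifies $\delta_\alpha$. Together with Lemma \ref{delta}, it contains the classical Dirichlet bounds recalled in the introduction.

\begin{theorem}\label{dir}
Let $A$ be an elliptic tuple and $Y=\{0\}$.
\begin{enumerate}[label=\roman*)]
\item Every $\lambda\in\Lambda_\alpha$ satisfies $|\Re\lambda|\ge\delta_\alpha$. If $m=1$ or $\alpha>\pi$, then $\delta_\alpha\in\Lambda_\alpha$.
\item Let $m=1$ and $\pi<\alpha<2\pi$. There are exactly $\ell$ eigenvalues with $0<\Re\lambda\le1$, and they are real. The largest of them, denoted by $\delta'_\alpha$, is less than $1$. For $0<s\le1$, the matrix $Q(s)$ is definite if and only if $s\notin[\delta_\alpha,\delta_\alpha']$.
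\item In the situation of ii), let $c_0\|\xi\|^2\le L_A(\xi)\le\kappa c_0\|\xi\|^2$ for all $\xi\in\RR^2$ and some $c_0>0$. Then
\[
\delta_\alpha\ge\frac12+\frac{\sin(\alpha/2)}{2\pi\kappa}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
i) For $\lambda\in I_m$, use Lemma \ref{zero} and \eqref{exceptional}. For other $\lambda$, Proposition \ref{char} applies. Theorem \ref{imag} excludes $\Re\lambda=0$, and Lemmas \ref{delta} and \ref{dirline} exclude $0<|\Re\lambda|<\delta_\alpha$. If $m=1$ or $\alpha>\pi$, then $\delta_\alpha\notin I_m$, so it is an eigenvalue.

ii) For every $V_\theta$, $0\le\theta\le1$, we have $Q(\frac12)>0$ and $Q(1)<0$. By Lemmas \ref{dirline} and \ref{count}, the strip $\frac12\le\Re\lambda\le1$ contains as many eigenvalues as $\sin(\lambda\alpha)^\ell$ has zeros there, namely $\ell$. By i), there are none with $0<\Re\lambda<\frac12$.

Each of the $\ell$ ordered eigenvalues of $Q(s)$ changes sign in $(\frac12,1)$. The order of a zero of $\det Q$ is at least the dimension of the kernel of $Q$. Hence each ordered eigenvalue of $Q(s)$ vanishes exactly once in $(0,1]$, and these zeros account for all $\ell$ eigenvalues of the pencil. This proves ii).

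iii) Write $\delta=\delta_\alpha$, and let $Q(\delta)h=0$ with $h\ne0$. By \eqref{poisson},
\[
\langle h,J_-(\delta)h\rangle=2|\cos\pi\delta|\,\langle h,J_+(\delta)h\rangle .
\]
By \eqref{RV}, $(1+\beta^2)\langle h,\rho(\beta)h\rangle$ lies between $c_1$ and $\kappa c_1$ for some $c_1>0$. Hence $j_-\le2\kappa|\cos\pi\delta|\,j_+$, where $j_\pm$ are the values of $J_\pm(\delta)$ for the scalar $V=i$.

Put $\varepsilon=2\pi-\alpha$. For $V=i$, the left-hand side of \eqref{poisson} is $e^{i\delta\alpha}$, and solving for $j_\pm$ gives $j_-/j_+=\sin(\delta\varepsilon)/\sin(\delta(\pi-\varepsilon))$. This quotient is at least $1$ if $\varepsilon\ge\frac\pi2$, and at least $\sin(\varepsilon/2)$ otherwise. Thus $\sin(\alpha/2)\le2\kappa|\cos\pi\delta|\le2\pi\kappa(\delta-\frac12)$.
\end{proof}

\subsection{Mixed boundary conditions}
\begin{theorem}\label{main}
Consider the model problem \eqref{model} for an elliptic tuple $A$ of any order $2m$, any $Y$, and $0<\alpha\le2\pi$. Let $d=\dim Y$, and let $\nu$ be the index of $(A,Y)$.
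\begin{enumerate}
\item Every $\lambda\in\Lambda_\alpha$ with $\Re\lambda\ne0$ satisfies
\[
|\Re\lambda|\ge\tfrac12\delta_\alpha .
\]
In particular:
\begin{enumerate}[label=\roman*)]
\item $|\Re\lambda|\ge\frac12$ for $\alpha\le\pi$, with strict inequality if $m=1$ and $\alpha<\pi$.
\item $|\Re\lambda|\ge\frac14$ for $\alpha\le2\pi$, with strict inequality if $\alpha<2\pi$.
\item $|\Re\lambda|\ge\frac14+\frac{\sin(\alpha/2)}{4\pi\kappa}$ for $m=1$ and $\pi<\alpha<2\pi$, with $\kappa$ as in Theorem \ref{dir}.
\end{enumerate}
\item The imaginary axis contains exactly $\nu$ eigenvalues. In particular, it contains none if $(A,Y)$ is coercive.
\item Let $\pi<\alpha<2\pi$, and let $(A,Y)$ be nondegenerate. There are at most $d-\nu$ eigenvalues with $0<\Re\lambda<\frac12$, and at least $d-\nu$ with $0<\Re\lambda\le\frac12$. If $m=1$, there are exactly $d-\nu$ eigenvalues with $0<\Re\lambda\le\frac12$, and they satisfy
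\[
\tfrac14<\tfrac12\delta_\alpha\le\Re\lambda\le\tfrac12\delta'_\alpha<\tfrac12 .
\]
\item Let $\alpha\in\{\pi,2\pi\}$ and $\lambda\in\Lambda_\alpha$. Then $\Re\lambda=\frac{k\pi}{2\alpha}$ for some $k\in\ZZ$. If $Y=\CC^n$, $(A,Y)$ is coercive, and $\lambda\notin I_m$, then $k$ is odd.
\end{enumerate}
\end{theorem}

By Lemma \ref{compare} and $I_1=\{0\}$, the statements 1.i), 1.ii), 2 and 4 contain \cite[Theorem 7.2]{T}.

\begin{proof}
1. For $\lambda\in I_m$, the bound is \eqref{exceptional}. Let $\lambda\notin I_m$ and $0<2|\Re\lambda|<\delta_\alpha$. Then $Q(2\Re\lambda)$ is definite by Lemma \ref{delta}. Theorem \ref{mixline} and Proposition \ref{char} give $\lambda\notin\Lambda_\alpha$. The special cases follow from Lemma \ref{delta}, Theorem \ref{normal} ii), and Theorem \ref{dir} iii).

2. This follows from Lemma \ref{zero}, Proposition \ref{char}, Theorem \ref{imag}, and Lemma \ref{energy} i).

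3. By Lemma \ref{energy}, the matrices $C_\pm$ are invertible, and $B_Y$ has $d-\nu$ eigenvalues in $(-1,1)$. For $V_\theta$ with $\theta>0$, we have $Q(\frac12)>0$ and $Q(1)<0$. So, by Theorem \ref{mixline}, Lemma \ref{count} applies with $s_1=\frac14$ and $s_2=\frac12$. Among the lines $\Re\lambda=\frac{k\pi}{2\alpha}$, only the one with $k=1$ lies in this strip. Hence $N=d-\nu$.

By part 1, there are no eigenvalues with $0<\Re\lambda\le\frac14$, and the first claim follows. If $m=1$, Theorems \ref{mixline} and \ref{dir} ii) show that every eigenvalue with $0<\Re\lambda\le\frac12$ has $2\Re\lambda\in[\delta_\alpha,\delta'_\alpha]$. In particular, none lies on $\Re\lambda=\frac12$, so the count is exact.

4. Integers have the required form. For $\lambda\notin I_m$, the claim follows from $G=i\alpha$, \eqref{product}, and Lemma \ref{energy} i).
\end{proof}

\begin{remark}
The count in part 3 is also exact for every $m$ if $Y=\CC^n$ and the block matrix $A$ is positive definite, as for a clamped--free plate. Indeed, an eigenvalue with $\Re\lambda=\frac12$ would give $c=(p,0)\ne0$ such that $c'=e^{\lambda g_\alpha(F)}c$ has the form $(0,h)$. Then
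\[
0=[c',c']=[c,(\cos\alpha+F\sin\alpha)c]=\sin\alpha\,[c,Fc],
\]
whereas $[c,Fc]<0$ by \eqref{Fform}.
\end{remark}

\subsection{Two materials}
Let $m=1$, and let $\alpha_1,\alpha_2>0$ with $\alpha_1+\alpha_2\le2\pi$. Consider an elliptic tuple $A^{(1)}$ in the angle $0<\varphi<\alpha_1$ and an elliptic tuple $A^{(2)}$ in the angle $-\alpha_2<\varphi<0$. We look for $u=r^\lambda v\neq0$ that solves the respective system in each angle, with $u$ and $\tau_1(u)$ continuous across $\varphi=0$.

\begin{theorem}\label{two}
Assume one of the following:
\begin{enumerate}[label=(\alph*)]
\item $u$ satisfies Dirichlet conditions on both outer sides.
\item $u$ satisfies Neumann conditions on both outer sides, and for $j=1,2$ the block matrix $A^{(j)}$ is positive semi-definite and $(A^{(j)},\CC^\ell)$ is coercive.
\end{enumerate}
If $\Re\lambda\neq0$, then $|\Re\lambda|>\frac14$. If in addition $\alpha_1,\alpha_2\le\pi$, then $|\Re\lambda|\ge\frac12$.
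\end{theorem}
\begin{proof}
Reflect the second angle by $x_2\mapsto-x_2$. This changes the signs of $A^{(2)}_{01}$ and $A^{(2)}_{10}$ and preserves ellipticity and semi-definiteness. It also preserves coercivity, since $x_1\mapsto-x_1$ produces the same tuple and maps the upper half-plane to itself. By the transmission conditions, the two parts of $u$ correspond in Proposition \ref{solutions} to nonzero vectors $c^{(1)}=(p,q)$ and $c^{(2)}=(p,-q)$. Hence
\begin{equation}\label{balance}
[c^{(1)},c^{(1)}]+[c^{(2)},c^{(2)}]=0 .
\end{equation}

In case (a), let $\delta^{(j)}$ be the number of Lemma \ref{delta} for the $j$-th material and the angle $\alpha_j$. Suppose $0<2|\Re\lambda|<\min_j\delta^{(j)}$. By Theorem \ref{normal}, $[c,c]=-4\Im\langle b,a\rangle$. By \eqref{Uplus} and Lemma \ref{doubling}, both terms in \eqref{balance} are then nonzero with the sign of $-\Re\lambda$, a contradiction.

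In case (b), the matrices $\widehat V$ of the two materials are admissible by Lemma \ref{dual}. We define $\delta^{(j)}$ with them and argue in the coordinates $(\widehat a,\widehat b)$. Both terms then have the sign of $\Re\lambda$, again a contradiction.

So $2|\Re\lambda|\ge\min_j\delta^{(j)}$ in both cases, and Lemma \ref{delta} gives the claim.
\end{proof}

By Lemma \ref{compare}, Theorem \ref{two} applies to any two anisotropic elastic materials.

\section{Summary and comments}\label{sec:comments}
All bounds for mixed conditions above come from the sign of $Q(2\Re\lambda)$, a matrix that does not depend on the conormal derivative. We now show that these bounds are optimal, and we comment on two neighboring problems.

\subsection{Optimality of the bounds}
\begin{theorem}\label{optimal}
Fix an elliptic tuple $A$, an angle $\alpha$, and $Y=\CC^n$.
\begin{enumerate}[label=\roman*)]
\item Every $\lambda$ with $\Re\lambda=\frac12\delta_\alpha$ is an eigenvalue for some elliptic tuple $A'$ with $L_{A'}=L_A$. If $\alpha\ge\pi$, then $(A',Y)$ can be chosen coercive.
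\item If $m=1$ and $\pi<\alpha<2\pi$, then every $\lambda$ with $\frac12\delta_\alpha\le\Re\lambda\le\frac12\delta'_\alpha$ is an eigenvalue for some coercive $(A',Y)$ with $L_{A'}=L_A$.
\end{enumerate}
\end{theorem}
\begin{proof}
In both cases $\lambda\notin I_m$. Put $s=2\Re\lambda$. Since $Q(s)$ is not definite, there is $h\ne0$ with $\langle h,Q(s)h\rangle=0$. Let $a=e^{\overline\lambda G}h$ and $b=e^{\overline\lambda G^*}h$. Then $\langle b,a\rangle=\langle h,e^{sG}h\rangle$ is real, and
\[
M_{\lambda,\alpha}^*h=(1+B)a+(1-B)b=B(a-b)+(a+b).
\]
By Lemma \ref{energy}, it suffices to find a Hermitian $B$ for which this vanishes, with $\|B\|<1$ in the coercive cases.

For $s=\delta_\alpha$, Lemma \ref{dirline} gives $a\ne b$. Moreover, $\langle a-b,a+b\rangle=\|a\|^2-\|b\|^2$ is real. Hence some Hermitian matrix maps $a-b$ to $-(a+b)$.

Now let $\alpha\ge\pi$. We claim that $\langle b,a\rangle<0$. For $\alpha\in\{\pi,2\pi\}$ this holds because $e^{sG}=-1$. For $\pi<\alpha<2\pi$ we have $0<s<1$. By \eqref{poisson}, the real number $\langle h,e^{sG}h\rangle$ is nonzero and has an argument in $(\pi s,2\pi s)$, so it is negative. Thus
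\[
P=1-\frac{aa^*}{\|a\|^2}+\frac{bb^*}{|\langle b,a\rangle|}
\]
is positive definite and satisfies $Pa=-b$. For $B=(P-1)(P+1)^{-1}$ we get $\|B\|<1$ and $M_{\lambda,\alpha}^*h=2(P+1)^{-1}(Pa+b)=0$.
\end{proof}

The tuples $A'$ constructed here are complex in general. Part i) also shows that the inequality in 1.i) of Theorem \ref{main} cannot be made strict for $m\ge2$.

\subsection{Bounds for Neumann boundary conditions}
The pure Neumann problem was left open in \cite[\S8.1]{T}. A numerical example there suggests that contractive Neumann well-posedness does not imply the Dirichlet bounds. The next result gives the exact condition. Its first part is essentially known \cite[Ch.~12]{KMR}.

\begin{proposition}
Let $m=1$, let $(A,\CC^\ell)$ be coercive, and impose Neumann conditions on both sides.
\begin{enumerate}[label=\roman*)]
\item If the block matrix $A$ is positive semi-definite, every eigenvalue $\lambda\ne0$ satisfies $|\Re\lambda|\ge1$ for $\alpha\le\pi$ and $|\Re\lambda|>\frac12$ for $\alpha<2\pi$.
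\item Otherwise, every $s\in(0,1)$ is an eigenvalue for some $\alpha<\pi$. Moreover, for all $\alpha<2\pi$ close to $2\pi$ there is an eigenvalue in $(\frac14,\frac12)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\widehat G_\alpha=g_\alpha(\widehat V)$. By Lemma \ref{dual}, $\lambda\ne0$ is an eigenvalue if and only if $e^{\lambda\widehat G_\alpha}-e^{\lambda\widehat G_\alpha^*}$ is singular. In case i), $\widehat V$ is admissible. The claim follows from Lemmas \ref{delta} and \ref{dirline}, and from Theorem \ref{imag} with $\widetilde Y=\{0\}$.

In case ii), $\Im\widehat V$ has a negative eigenvalue. Put $\widehat Q_\alpha(s)=\Im e^{s\widehat G_\alpha}$. For $0<s<1$, the matrix $\widehat Q_\alpha(s)=s\alpha\Im\widehat V+O(\alpha^2)$ has a negative eigenvalue for small $\alpha$, while $\widehat Q_\pi(s)=\sin\pi s>0$. So it is singular for some $\alpha\in(0,\pi)$. For $\alpha=2\pi-\varepsilon$, we have $\widehat G_\alpha=2\pi i-\varepsilon\widehat V+O(\varepsilon^2)$. Hence $\widehat Q_\alpha(\frac14)=1+O(\varepsilon)$ and $\widehat Q_\alpha(\frac12)=\frac\varepsilon2\Im\widehat V+O(\varepsilon^2)$. For small $\varepsilon>0$, the matrix $\widehat Q_\alpha(s)$ is therefore singular for some $s\in(\frac14,\frac12)$.
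\end{proof}

\subsection{The role of self-adjointness}
The assumption $A_{jk}^*=A_{kj}$ cannot be dropped. Take $m=\ell=1$, $A_{00}=A_{11}=1$, and $A_{10}=-A_{01}=k>0$. This is the classical oblique derivative problem, with $L_A=\Delta$ and $\Re\mathfrak a(u,u)=\|\nabla u\|^2$. The function $r^\lambda\sin(\lambda(\alpha-\varphi))$ solves the Dirichlet--Neumann problem if $\cot(\lambda\alpha)=k$. The smallest positive solution $\lambda$ tends to $0$ as $k\to\infty$.

\appendix
\section{Ellipticity conditions}\label{app}
\begin{lemma}\label{compare}
\begin{enumerate}[label=\roman*)]
\item If the block matrix $A$ is positive definite, as for an anisotropic Kirchhoff plate, then $(A,Y)$ is coercive for every $Y$.
\item Let $m=1$, $\ell\in\{2,3\}$, and $\mathfrak a(u,u)=\langle e(u),\mathsf Ce(u)\rangle$. Here $e(u)$ is the symmetrized gradient of a displacement depending only on $(x_1,x_2)$, and $\mathsf C$ is symmetric and positive definite on symmetric matrices. Then $A$ is a positive semi-definite elliptic tuple, and $(A,Y)$ is coercive for every $Y$.
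\item Let $m=1$, and let all $A_{jk}$ be real and symmetric. Then $(A,\CC^\ell)$ is coercive if and only if $A$ is contractive Neumann well-posed in the sense of \cite{T}.
\end{enumerate}
\end{lemma}
\begin{proof}
In i) and ii) the energy density is nonnegative. If it vanishes identically, then $u$ is a polynomial or an infinitesimal rigid motion, respectively. A function $e^{\pm ix_1}f(x_2)$ of this kind is zero. Ellipticity in ii) holds because the symmetric part of $\eta\otimes\xi$ is nonzero for nonzero $\eta$ and $\xi$.

For iii), the substitution $u\mapsto A_{11}^{1/2}u$ reduces the claim to $A_{11}=1$. By \cite[Theorem 4.4]{T}, there are real symmetric matrices $S$ and $D>0$ such that $V_0=(S+i)D$ has spectrum in $\UHP$, $A_{00}=V_0^*V_0$, and $A_{01}=-\frac12(V_0+V_0^*)$. Contractive Neumann well-posedness means that $D^{-1}(SD-DS)$ has spectral radius less than $2$.

The decaying solutions for $\xi=1$ are $u=e^{i(x_1+x_2V_0)}p$, and they have $q=(A_{10}+V_0)p$. By \eqref{halfenergy}, their energy is given by the matrix $D-\frac i2(SD-DS)$. For $\xi=-1$ one obtains the complex conjugate matrix. Both are positive definite exactly if the above spectral radius is less than $2$.
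\end{proof}

\end{document}
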